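\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\F{{\bf F}}
\def\zz{{\bf Z}}
\def\Q{{\bf Q}}
\def\one{{\bf 1}}
\def\cC{\mathcal{C}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\bs{\bar\sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Rasmussen invariants of cable knots]{Linearity and its failure for Rasmussen invariants of cable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Cott proved that the invariants $\tau$ and $s$ of the cable $K_{m,n}$ are affine functions of $n$ once $n$ is large. For $\tau$, Hom showed that $n>0$ is large enough. We give an explicit threshold for the Rasmussen invariant over any field, valid for every knot and every $m$. We then show that the threshold cannot always be zero. Over the field with two elements, affine behavior fails for positive $n$ already for cables of the left-handed trefoil. For other torus knots it fails arbitrarily late and by an arbitrarily large amount.
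\end{abstract}

\maketitle

\section{Introduction}

Given a knot $K$ and coprime integers $m\geq 2$ and $n$, the cable $K_{m,n}$ is the curve on the boundary of a tubular neighborhood of $K$ that winds $m$ times longitudinally and $n$ times meridionally. For a Tristram--Levine signature, the difference between its values on $K_{m,n}$ and on the torus knot $T_{m,n}$ does not depend on $n$. We ask how much of this survives for the Rasmussen invariant.

A \emph{slice-torus invariant} is a knot invariant $\nu$ such that
\begin{enumerate}
\item $\nu$ induces a homomorphism from the smooth concordance group to $\zz$,
\item $|\nu|$ is at most the smooth $4$-genus, and
\item $\nu$ equals the genus on positive torus knots.
\end{enumerate}
Examples are the Ozsv\'ath--Szab\'o invariant $\tau$ and $s^{\F}/2$, where $s^{\F}$ is the Rasmussen invariant over a field $\F$ \cite{ras,mtv,ls}. Fix $K$ and $m$, let $n$ range over the integers prime to $m$, and put
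$$h(n)=\nu(K_{m,n})-\frac{m-1}{2}\,n .$$

\begin{theorem}[Van Cott \cite{vc}]\label{vancott}
For every slice-torus invariant, $-(m-1)\leq h(n)-h(r)\leq 0$ whenever $n>r$.
\end{theorem}

So $h$ is eventually constant, but the theorem does not say where it drops. For $\tau$, Hom's cabling formula \cite{hom} shows that it can drop only between $n=-1$ and $n=1$. For $s^{\F}$ with $m=2$, the same follows from work of Lewark--Zibrowius \cite{lz} and Marian \cite{mar}. For $m\geq3$, Bhuvaraghamoorthy \cite{bh} computed $s^{\Q}(K_{m,n})$ for $n>0$ when $K$ is, for instance, quasipositive. Question 2 of that paper asks whether the formula persists for $n<0$ when $K$ is not slice. All of this suggests the following strengthening of Theorem~\ref{vancott}:
\begin{equation}\tag{$*$}
\text{$h$ is constant on $n>0$ and on $n<0$.}
\end{equation}

Our first result makes Theorem~\ref{vancott} effective for all Rasmussen invariants. Let $c_+(K)$ and $c_-(K)$ be the least numbers of positive and of negative crossings, respectively, in a diagram of $K$.

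\begin{theorem}\label{effective}
Let $\nu=s^{\F}/2$ for any field $\F$, and set
$$N_\pm=m\left\lceil \frac{(m-2)^2}{2m-2}\,c_\mp(K)\right\rceil .$$
Then $h$ is constant on $n>N_+$ and on $n<-N_-$.
\end{theorem}

For $m=2$ this recovers $(*)$. For positive knots we can also compute past $n=0$.

\begin{theorem}\label{positive}
Let $P$ be a positive knot of genus $g\geq1$. Over any field, and for every $m$,
$$s^{\F}(P_{m,n})=2mg+(m-1)(n-1)\qquad\text{for all } n\geq 1-2g .$$
\end{theorem}

Our main result is that $(*)$ is false.

\begin{theorem}\label{main}
Let $K$ be the mirror of $T_{2,2g+1}$, where $g\geq1$, and suppose that $2^j$ divides $m-1$. Then
\begin{align*}
s^{\F_2}(K_{m,n})&=-2mg+(m-1)(n+1) &&\text{for } n\leq 2g-1,\\
s^{\F_2}(K_{m,n})&\leq-2mg+(m-1)(n+1)-2(j-6g-2) &&\text{for } n>N_+ .
\end{align*}
\end{theorem}

Thus $(*)$ fails for the left-handed trefoil whenever $m\equiv1 \pmod{512}$. We have not tried to optimize the constant $6g+2$. For these companions $2\tau(K_{m,n})=-2mg+(m-1)(n+1)$ for all $n$ \cite[Corollary 3]{vc}, so $2\tau-s^{\F_2}$ is unbounded on cables of the trefoil. In particular, the question of \cite{bh} has a negative answer over $\F_2$.

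\begin{corollary}
Let $\nu=s^{\F_2}/2$. For any $N$ and $A$ there are $K$, $m$, and $n_2>n_1>N$ with $h(n_1)-h(n_2)\geq A$.
\end{corollary}

Indeed, let $n_1>N$ be a power of two, and apply Theorem~\ref{main} with $2g-1\geq n_1$, $j\geq 6g+2+A$, and $m=2^j+1$. So no threshold independent of $K$ and $m$ can replace the one in Theorem~\ref{effective}. Our counterexamples use characteristic two in an essential way. We do not decide $(*)$ for $s^{\Q}$.

Theorems~\ref{effective} and~\ref{positive} come from degree estimates in the style of Sto\v{s}i\'c \cite{st}, Ren \cite{ren}, and Ren--Willis \cite{rw}. Theorem~\ref{main} rests on torsion of high order in the stable homology of torus links. A Koszul model for that homology was conjectured by Gorsky, Oblomkov, and Rasmussen \cite{gor}. We reach it through the link-splitting deformation of Batson--Seed \cite{bs} and Gorsky--Hogancamp \cite{gh}; see also \cite{sano}. The description of the deformed stable homology by an interpolation polynomial is due, in characteristic zero, to Ballinger, Gorsky, Hogancamp, and Wang \cite{bghw}. Their argument does not cover $\F_2$, so we prove what we need directly.

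Theorems~\ref{effective} and~\ref{positive} are proved in Sections~\ref{sec:eff} and~\ref{sec:pos}. Section~\ref{sec:twist} studies full twists, and Section~\ref{sec:main} deduces Theorem~\ref{main}. Section~\ref{sec:further} treats braided satellites and lists what remains open.

\section{Proof of Theorem~\ref{effective}}\label{sec:eff}

Let $C(D)$ be Bar-Natan's complex \cite{bn} of a link diagram, built from $\F[H,X]/(X^2-HX)$, and let $BN$ be its homology. We write bidegrees as $(t,q)$, with $t$ homological, so that $H$ and $X$ have bidegree $(0,-2)$. The shift $[a,b]$ raises bidegrees by $(a,b)$. We use two standard facts \cite{ras,mtv,ls}.
\begin{itemize}
\item Once $H$ is inverted, $BN$ has a basis of Lee classes, one for each orientation. Each is represented by a cycle in the corresponding oriented resolution.
\item For a knot, $s^{\F}+1$ is the largest $q$-degree of a homogeneous class in $BN^0$ that is not $H$-torsion.
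\end{itemize}
If $D$ has writhe $w$, put $\langle D\rangle=C(D)[-\frac w2,-\frac{3w}2]$. This complex does not depend on the orientation. Each $0$-smoothing contributes the shift $[-\frac12,-\frac12]$, and each $1$-smoothing contributes $[\frac12,\frac12]$. Adding a positive kink shifts $\langle D\rangle$ by $[-\frac12,-\frac32]$.

Let $K^\ell_f$ be the coherently oriented blackboard $\ell$-parallel of a diagram of $K$ of writhe $f$. Its writhe is $f\ell^2$. Let $K^\ell_f[\gamma]$ be the result of inserting an $\ell$-strand braid word $\gamma$. With $\delta=\sigma_1\cdots\sigma_{\ell-1}$, the link $K^\ell_f[\delta^\ell]$ is $K^\ell_{f+1}$, and $K^m_f[\delta^{r}]=K_{m,mf+r}$.

A \emph{state} is a smoothing of all the crossings of $\gamma$. Suppose that $i$ of them are replaced by cup-caps, and that the closure in the annulus has $\ell'$ essential and $r$ inessential circles. Then second and third Reidemeister moves turn the smoothed diagram into $K_f^{\ell'}\sqcup U^r$, where $U^r$ is an unlink. The first cup-cap merges two circles, and each later one adds at most one. Hence
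\begin{equation}\label{circles}
\ell'\leq\ell-2\quad\text{and}\quad \ell'+r\leq \ell+i-2\qquad\text{if } i\geq1 .
\end{equation}

Now let $\gamma$ be positive, of length $e$. The states with at least $i$ cup-caps form a subcomplex $\cF^i$ of $C(K_f^\ell[\gamma])$. The quotient by $\cF^1$ is $C(K_f^\ell)[0,e]$. A state with data $(i,\ell',r)$ contributes $C(K_f^{\ell'}\sqcup U^r)$, with $t$ raised by
\begin{equation}\label{shift}
i+f(\ell^2-\ell'^2)/2 .
\end{equation}

\begin{lemma}\label{lowest}
If $f\geq0$, then $BN^t(K_f^\ell)=0$ for $t<-c_-(K)\ell^2$.
\end{lemma}

\begin{proof}
Take a diagram with $c_-(K)$ negative crossings and writhe $w$. If $f\geq w$, add positive kinks. The parallel then has $c_-(K)\ell^2$ negative crossings, and the claim is clear. For $0\leq f<w$, induct on $\ell$ and then downward on $f$. Taking $\gamma=\delta^\ell$ gives an exact sequence
$$BN^t(K^\ell_{f+1})\to BN^t(K^\ell_f)\to \HH^{t+1}(\cF^1).$$
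By induction and \eqref{shift}, both outer terms vanish for $t<-c_-(K)\ell^2$.
\end{proof}

Put $f=N_+/m$, and let $\gamma$ be any positive $m$-strand word whose closure is a knot. By Lemma~\ref{lowest} and \eqref{shift}, a state with $i\geq1$ has homology only in degrees
$$t\geq i+2f(m-1)-c_-(K)(m-2)^2\geq i .$$
Therefore $\HH^1(\cF^2)=0$, and $\HH^1(\cF^1)$ injects into $\HH^1(\cF^1/\cF^2)$. It follows that the image of the projection
$$\pi\colon BN^0(K^m_f[\gamma])\to BN^0(K^m_f)$$
is the common kernel of the saddle maps attached to the letters of $\gamma$. Each of $\sigma_1,\dots,\sigma_{m-1}$ occurs in $\gamma$, so this image does not depend on $\gamma$.

The map $\pi$ lowers $q$ by $e$ and takes the two Lee classes to distinct Lee classes. So a class is torsion exactly when its image is. Thus $s^{\F}(K^m_f[\gamma])+1-e$ is the largest degree of a non-torsion class in the image of $\pi$, and it too is independent of $\gamma$. Taking $\gamma=\delta^{n-N_+}$ shows that $h$ is constant on $n>N_+$. The other half follows by taking mirrors. \qed

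\section{Proof of Theorem~\ref{positive}}\label{sec:pos}

Let $b(D)$ be the largest value of $q-2t$ on the homology of $\langle D\rangle$. The next lemma is the familiar spanning-tree bound \cite{ck}.

\begin{lemma}\label{tree}
If $D$ is connected, has $c$ crossings, and has $o$ circles in its all-$0$ smoothing, then $b(D)\leq c/2-o+2$.
\end{lemma}

\begin{proof}
Suppose some crossing has two connected smoothings $D_0$ and $D_1$. Then $b(D)\leq\max\{b(D_0)+\frac12,\,b(D_1)-\frac12\}$. Since $o(D_0)=o$ and $o(D_1)\geq o-1$, induction on $c$ applies. Otherwise every crossing is nugatory. Then $D$ is an unknot with $o-1$ positive crossings, and $b(D)=1-w/2=c/2-o+2$.
\end{proof}

Fix a positive diagram of $P$ with $c$ crossings and $o$ Seifert circles, so that $c-o=2g-1$.

\begin{lemma}\label{diagonal}
For $0\leq f\leq c$ and $\ell\geq0$,
$$b(P^\ell_f)\leq B(\ell,f):=\ell(2g-1)+\tfrac12f\ell(\ell-2)+2 .$$
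\end{lemma}

\begin{proof}
The case $\ell=0$ is trivial, and the case $f=c$ is Lemma~\ref{tree}. Induct on $\ell$ and then downward on $f$. The diagram $P^\ell_{f+1}$ differs from $P^\ell_f[\delta^\ell]$ by $\ell$ positive kinks. Hence the exact sequence used in Lemma~\ref{lowest} gives
$$b(P_f^\ell)\leq\max\Big\{b(P^\ell_{f+1})-\tfrac12\ell(\ell-2),\ \max_{i\geq1}\big(b(P_f^{\ell'})+r-i+2\big)\Big\},$$
where the inner maximum is over states of $\delta^\ell$. The first entry is at most $B(\ell,f)$. By \eqref{circles}, the second is at most $B(\ell',f)+\ell-\ell'$. This is at most $B(\ell,f)$ because $g\geq1$ and $f\geq0$.
\end{proof}

Let $n=-p$ with $1\leq p\leq2g-1$. We claim that every state of the $m$-strand word $\delta^{-p}$ satisfies
\begin{equation}\label{grid}
i+r\leq p(m-\ell').
\end{equation}
Draw the closed braid in $[0,m]\times{\bf R}/2p\zz$. Put the letter $\sigma_a^{-1}$ of the $k$th factor at $(a,2k-a)$, and let the outer strands bend on the boundary. The result is a grid of $2pm$ diagonal steps.

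Say that a circle of the state \emph{turns} where it reverses its vertical direction. There are $2i$ turns in all. An essential circle with $L$ steps has $(L-2p)/2$ backward steps, and so at most $L-2p$ turns. An inessential circle with $L$ steps has at most $L-2$ turns, since it does not turn at a leftmost or rightmost vertex. Summing over the circles proves \eqref{grid}.

Put $e=p(m-1)$. In $C(P_0^m[\delta^{-p}])$, a state contributes homology with
$$q-2t\leq B(\ell',0)+i+r-e\leq B(m,0)-e ,$$
by Lemma~\ref{diagonal}, \eqref{grid}, and $p\leq 2g-1$. Hence $s^{\F}(P_{m,n})+1\leq B(m,0)-e$, that is,
$$s^{\F}(P_{m,n})\leq 2mg+(m-1)(n-1).$$
For large $n$ the cable has a positive diagram, so $s^{\F}$ is twice its genus, namely $2mg+(m-1)(n-1)$. Since $h$ is nonincreasing, equality holds for all $n\geq1-2g$. \qed

\section{Full twists in characteristic two}\label{sec:twist}

In this section and the next, $\F=\F_2$. Our goal is Proposition~\ref{inject}, which certifies that certain classes in the homology of negative torus links are nonzero.

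\subsection*{The deformed complex}
For a tangle diagram $D$, regard $\langle D\rangle$ as a complex over Bar-Natan's category of dotted cobordisms, with $X$ the dot. By neck cutting, a saddle followed by its reverse equals $X'+X''+H$, where the two dots lie on the two sheets.

Let $S=\F[y_1,\dots,y_M]$, with each $y_a$ of bidegree $(2,2)$, and label each component of $D$ by some $y_a$. At a crossing $c$, let $\zeta_c$ be the saddle in the differential, $\chi_c$ the reverse saddle, and $\eta_c$ the sum of the two labels. Define
$$\langle D\rangle_y=\langle D\rangle\otimes S,\qquad \partial=\sum_c(\zeta_c+\eta_c\chi_c).$$
We have $\zeta_c\chi_c+\chi_c\zeta_c=X'+X''+H$, where the dots lie on either pair of opposite edges at $c$. So $\partial^2$ is a sum with one term $y_a(X'+X''+kH)$ for each arc of $D$. Here $y_a$ is the label of the arc, the dots are at its ends, and $k$ counts its passages through crossings. In particular $\partial^2=0$ for links, and Reidemeister moves do not change $\partial^2$.

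The usual Reidemeister equivalences lift to $\langle\,\cdot\,\rangle_y$. Indeed, the two sides of a move have equivalent invertible complexes, up to shift. So the undeformed $\Hom$ complex between them has homology $\End(\one)$, concentrated in $t=0$, where $\one$ is the trivial tangle. The $y$-adic spectral sequence therefore degenerates by parity, and the equivalences in both directions lift. The lifts are homotopy inverse because $\End(\one)\otimes S$ is one-dimensional in bidegree $(0,0)$.

For an $M$-strand braid word $\beta$ of writhe $w$, let $[\beta]=\langle\beta\rangle[\frac w2,\frac w2]$. This puts the oriented resolution $\one$ in bidegree $(0,0)$. Set
\begin{equation}\label{closure}
\cC(\beta)=\Hom(\one,[\beta])=\langle\widehat\beta\,\rangle[\tfrac w2,\tfrac w2-M],
\end{equation}
and write $\cB(\beta)$ for its homology. If $\beta$ is pure, label strand $a$ by $y_a$, and define $[\beta]_y$, $\cC_y(\beta)$, and $\cB_y(\beta)$ in the same way.

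Stacking gives products $\cC(\beta)\otimes\cC(\beta')\to\cC(\beta\beta')$, and likewise for $\cC_y$. They are bilinear over
$$\End(\one)=\F[H,x_1,\dots,x_M]/(x_a^2+Hx_a).$$
Here $x_a$ is the dot on strand $a$, plus $H$ if $a$ is odd. Using the homotopies $\chi_c$, we may move $x_a$ to any edge of that strand, adding $H$ whenever the edge is in an odd position.

Let $\beta_+$ and $\beta_-$ be pure words differing in the sign of one crossing, between strands $a$ and $b$, and put $\eta=y_a+y_b$. Locally each complex has two terms, $\one$ and the cup-cap $E$. Write $\zeta$ for the saddle in either direction. In $[\beta_+]_y$ the differential is $\zeta$ from $\one$ to $E$ and $\eta\zeta$ back, and in $[\beta_-]_y$ the roles are exchanged. So the map $\psi$ that is $1$ on $\one$ and $\eta$ on $E$ is a chain map of bidegree $(0,0)$. It is invertible once $\eta$ is, and it gives an exact sequence
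\begin{equation}\label{skein}
0\to\cC_y(\beta_+)\xrightarrow{\ \psi\ }\cC_y(\beta_-)\to\langle D_E\rangle_y[\tfrac{w-1}2,\tfrac{w-1}2-M]\to0 .
\end{equation}
Here $w$ is the writhe of $\beta_-$, and $D_E$ is its closure with the crossing replaced by $E$. The last term is formed over $S/(\eta)$.

At the crossing, $x_a+x_b$ equals $\zeta^2$ on $\one$ and $H$ on $E$. The saddle $\one\to E$ is a null-homotopy of $\zeta^2\psi$. Hence
\begin{equation}\label{divide}
(x_a+x_b)\psi\simeq\eta\,\psi',
\end{equation}
where $\psi'$ is $0$ on $\one$ and $H+\zeta^2$ on $E$. This is a chain map because $\zeta^3=H\zeta$.

\subsection*{The model ring}
Let $\mathcal L$ be $\End(\one)\otimes S$ with all $y_a+y_b$, $a\neq b$, inverted. Let
$$u(z)=\sum_{i=0}^{M-1}u_i\,(z+y_1)\cdots(z+y_i)\in\mathcal L[z]$$
be the polynomial with $u(y_a)=x_a$ for all $a$. The coefficient $u_i$ depends only on the first $i+1$ strands. We record the bidegrees $(0,-2)$ and $(2,2)$ by variables $Q$ and $Y$, so that $u_i$ has degree $QY^{-i}$.

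Let $R\subset\mathcal L$ be the $S[H]$-algebra generated by the $u_i$. Treating the $u_i$ as indeterminates, define $\rho_i\in S[H,u]$ by
$$u(z)^2+Hu(z)\equiv\sum_{i=0}^{M-1}\rho_i\,(z+y_1)\cdots(z+y_i)\pmod{(z+y_1)\cdots(z+y_M)} .$$
Modulo the ideal $(y)=(y_1,\dots,y_M)$, these become
\begin{equation}\label{rho}
\bar\rho_i=Hu_i\quad(i\text{ odd}),\qquad \bar\rho_{i}=Hu_{i}+u_{i/2}^2\quad(i\text{ even}).
\end{equation}

\begin{lemma}\label{ring}
The $\rho_i$ form a regular sequence, and $R=S[H,u]/(\rho_0,\dots,\rho_{M-1})$. Hence $R$ has Hilbert series
$$\mathcal H_M=\frac1{(1-Q)(1-Y)^M}\prod_{i=0}^{M-1}\frac{1-Q^2Y^{-i}}{1-QY^{-i}} .$$
\end{lemma}

\begin{proof}
Consider the zero set of the $\rho_i$ over the locus where the $y_a$ take $l$ distinct values, with multiplicities $\mu_1,\dots,\mu_l$. A point consists of these values, of $H$, and of $l$ jets in $\bar\F[z]/(z^{\mu_k})$, each solving $u^2+Hu=0$. If $H\neq0$, each jet is $0$ or $H$, which gives dimension $l+1$. If $H=0$, the dimension is $\sum_k(1+\lfloor\mu_k/2\rfloor)\leq M$.

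So the $M$ equations cut out dimension $M+1$ in a space of dimension $2M+1$, and they form a regular sequence. The quotient is therefore unmixed. No component lies over $l<M$, so each $y_a+y_b$ is a nonzerodivisor. Inverting these elements gives $\mathcal L$.
\end{proof}

A direct calculation gives
\begin{equation}\label{recursion}
\mathcal H_{M+1}=\mathcal H_M\Big(\frac{1+Q}{1-Y}+\sum_{k\geq0}\sum_{i=1}^MQ^{k+1}Y^{-kM-i}\Big).
\end{equation}

\subsection*{The deformed homology of full twists}
Write $\bs_a=\sigma_a^{-1}$. For $0\leq i\leq M$ let
$$L_{M,i}=\bs_M\cdots\bs_{M-i+1}\,\bs_{M-i+1}\cdots\bs_M\in B_{M+1},\qquad L_M=L_{M,M}.$$
The negative full twist on $M$ strands is $\Phi_M=L_1\cdots L_{M-1}$. Both $\Phi_M$ and $L_M$ commute with $B_M$. For $p\geq1$ and $0\leq r=kM+i\leq pM$, put
$$\beta_M(p,r)=\Phi_M^pL_M^kL_{M,i}\in B_{M+1}.$$
As $r$ grows, this passes from $\Phi_M^p$ with an added trivial strand to $\Phi_{M+1}^p$. We let $\beta_0(p,0)$ be the trivial braid on one strand.

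\begin{lemma}\label{steps}
Let $r=kM+i\leq pM$ with $k\geq0$ and $1\leq i\leq M$. For some $r'$, the map $\psi$ induces an exact sequence
$$0\to\cB_y(\beta_M(p,r-1))\to\cB_y(\beta_M(p,r))\to Q^{k+1}Y^{-r}\,\cB_y(\beta_{M-1}(p,r'))\to0 .$$
The Poincar\'e series of every $\cB_y(\beta_M(p,r))$ is coefficientwise at most $\mathcal H_{M+1}$.
\end{lemma}

\begin{proof}
Put $a=M-i+1$. Changing one of the two middle crossings $\bs_a$ of $L_{M,i}$ gives $\beta_M(p,r-1)$. Replace that crossing by the cup-cap $E_a$ instead. The other middle crossing becomes a positive kink, which we remove. The relation $\bs_{b+1}E_b\bs_{b+1}=\sigma_bE_{b+1}\sigma_b$ then turns what is left of $L_{M,i}$ into
$$\sigma_a\cdots\sigma_{M-1}\,E_M\,\sigma_{M-1}\cdots\sigma_a .$$
So $D_E$ is the closure of $\Phi_M^pL_{M-1,i-1}^{-1}L_M^kE_M$.

In $L_{M-1}L_M$, the last two strands encircle the others as a pair and twist once about each other. Hence $L_{M-1}L_ME_M$ is $E_M$ with two positive kinks. After removing $2k+1$ positive kinks in all, $D_E$ therefore becomes the closure of the $M$-strand braid
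$$\beta'=\Phi_M^pL_{M-1,i-1}^{-1}L_{M-1}^{-k}=\big(L_{M-1,i-1}^{-1}L_{M-1}\big)L_{M-1}^{p-k-1}\Phi_{M-1}^p .$$
The factor in parentheses is $\sigma_{M-1}\cdots\sigma_aL_{a-1}\bs_a\cdots\bs_{M-1}$. It is conjugate to $L_{M-1,a-1}$ by an element of $B_{M-1}$. To see this, cable the identity $\sigma_2\bs_1^2\bs_2=\bs_1\bs_2^2\sigma_1$ with bundles of $a-1$, $M-a$, and $1$ strands. As $k<p$, the braid $\beta'$ is conjugate to some $\beta_{M-1}(p,r')$.

The writhes of $\beta_M(p,r)$ and $\beta'$ satisfy $w-w'=-4r+2k+2$. By \eqref{closure} and the count of kinks, the last term of \eqref{skein}, applied on $M+1$ strands, is equivalent to
$$\cC_y(\beta')[-2r,-2r-2k-2]=Q^{k+1}Y^{-r}\cC_y(\beta').$$

Now induct on $M$ and $r$. The unknot has series $\mathcal H_1$, and adding a trivial strand multiplies the series by $(1+Q)/(1-Y)$. So the long exact sequences and \eqref{recursion} give the stated bound. In particular all the homology lies in even $t$-degree, and the long exact sequences break into short ones.
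\end{proof}

Fix $M$ and write $\Phi=\Phi_M$. Composing the maps of Lemma~\ref{steps} with $p=1$, one strand at a time, gives a chain map $\iota\colon\one\to[\Phi]_y$. It changes one crossing for each pair $a<b$, and it is an equivalence once all $y_a+y_b$ are inverted. After this localization, each $\alpha\in\cB_y(\Phi^k)$ can be written uniquely as
$$\alpha=\lambda(\alpha)\,\iota^k,\qquad\lambda(\alpha)\in\mathcal L .$$
The map $\lambda$ is multiplicative, and inserting a factor $\iota$ does not change it.

\begin{lemma}\label{iso}
The map $\lambda$ takes $\cB_y(\Phi^k)$ into $R$, and it is an isomorphism in $Q$-degrees at most $k$.
\end{lemma}

\begin{proof}
Let $V$ and $R^1$ be the parts of $\cB_y(\Phi)$ and $R$ of $Q$-degree one. Thus $R^1$ is the free $S$-module on $H,u_0,\dots,u_{M-1}$. We first show that $\lambda(V)=R^1$.

By Lemma~\ref{steps} and induction, the part of $Q$-degree zero in each module there is free of rank one over its ring of labels, on a generator of bidegree $(0,0)$. Let $V_0\subset V$ be the free module on $H\iota,x_1\iota,\dots,x_M\iota$. It follows that $V/V_0$ has a filtration with one factor $QY^{a-b}S/(y_a+y_b)$ for each pair $a<b$. So $V$ has series
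$$\frac{Q}{(1-Y)^{M}}\Big(M+1+(1-Y)\sum_{a<b}Y^{a-b}\Big)=\frac{Q}{(1-Y)^{M}}\Big(1+\sum_{i=0}^{M-1}Y^{-i}\Big),$$
which is the series of $R^1$.

Localize at $\mathfrak p=(y_a+y_b)$, where $V/V_0$ has length one. By \eqref{divide} there is $v\in V$ with $(y_a+y_b)v=(x_a+x_b)\iota$, and $v\notin(V_0)_{\mathfrak p}$. So $V_{\mathfrak p}$ is generated by $v$, $H\iota$, and the $x_c\iota$ with $c\neq b$. Their images under $\lambda$ are independent. They lie in $R^1$, since
$$x_c=u(y_c),\qquad\lambda(v)=\frac{u(y_a)+u(y_b)}{y_a+y_b}.$$
At all other primes of height one, $V$ and $V_0$ agree.

The kernel of $\lambda|_V$ embeds in $V/V_0$, so its associated primes are among the $(y_a+y_b)$. It vanishes at these primes, and so it is zero. Also $\lambda(V)\subset R^1$, because this holds at every prime of height one and $R^1$ is free. The two series agree, so $\lambda(V)=R^1$.

Taking products, $\lambda(\cB_y(\Phi^k))$ contains all of $R$ in $Q$-degrees at most $k$. The bound in Lemma~\ref{steps} forces $\lambda$ to be an isomorphism there. Inserting factors $\iota$ moves any homogeneous class into this range.
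\end{proof}

\subsection*{Removing the deformation}
Setting $y=0$ gives a map $\cB_y\to\cB$, written $\alpha\mapsto\bar\alpha$.

\begin{proposition}\label{inject}
If $\alpha\in\cB_y(\Phi^k)$ and $\bar\alpha=0$, then $\lambda(\alpha)\in(y)R$.
\end{proposition}

\begin{proof}
Let $\cC^{(r)}$ be the direct limit of the complexes $\cC_y(\Phi^{k_1}\cdots\Phi^{k_r})$, where the maps insert $\iota$ at the end of one of the $r$ blocks. It is a complex of flat $S$-modules, and its homology is $R$ by Lemma~\ref{iso}. Stacking gives products $\cC^{(r)}\otimes\cC^{(r')}\to\cC^{(r+r')}$ that induce the multiplication of $R$.

The Koszul complex $\mathcal D^{(r)}=\Kos(y;\cC^{(r)})$ is quasi-isomorphic to $\cC^{(r)}/(y)$. Filter it by Koszul degree. The first page of the spectral sequence is $\Kos(y;R)$, and the second page is $R/(y)R$ in filtration degree zero. It suffices to prove that, for one value of $r$, the sequence degenerates at the second page. Then $R/(y)R$ injects into the homology of $\cC^{(r)}/(y)$.

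By \eqref{rho}, the $\bar\rho_i$ with $i$ even form a regular sequence, since they have coprime leading terms $u_{i/2}^2$. Let $W$ be the Koszul complex of the odd $\bar\rho_i$ over $\F[H,u]/(\bar\rho_i: i\text{ even})$. With Lemma~\ref{ring}, we get surjective quasi-isomorphisms of differential graded algebras
$$W\longleftarrow G:=\Kos(y,\rho;S[H,u])\longrightarrow\Kos(y;R).$$
Characteristic two makes $W$ split as a tensor product over $\F[H]$:
$$W=W_0\otimes W_1\otimes W_3\otimes W_5\otimes\cdots .$$
Here $W_0$ is generated by $u_0$. For odd $i$, the factor $W_i$ is generated by $u_i,u_{2i},u_{4i},\dots$ and the Koszul generator of $\bar\rho_i$. Each factor is a complex of free $\F[H]$-modules in Koszul degrees $0$ and $1$. Let $r$ be the number of factors.

Lift each inclusion $W_i\to W$ to an $\F[H]$-linear chain map $W_i\to G$, and let $g_i\colon W_i\to\Kos(y;R)$ be the composite. The product of the lifts is a section of $G\to W$. So the product $\prod g_i\colon W\to\Kos(y;R)$ is a quasi-isomorphism.

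Next we lift $g_i$ to a filtered chain map $f_i\colon W_i\to\mathcal D^{(1)}$. Send a basis element of degree $0$ to a cycle representing its image under $g_i$. For a basis element $v$ of degree $1$, write $g_i(v)=\sum r_ae_a$, where the $e_a$ are the Koszul generators, and choose cycles $\tilde r_a$ representing the $r_a$. Since $g_i$ is a chain map, $\sum y_a\tilde r_a+f_i(dv)=\partial v'$ for some $v'\in\cC^{(1)}$. Put $f_i(v)=\sum\tilde r_ae_a+v'$.

The product $\prod f_i\colon W\to\mathcal D^{(r)}$ is a filtered chain map. It induces $\prod g_i$ on first pages, and hence an isomorphism on second pages. The spectral sequence of $W$ degenerates at the second page, so that of $\mathcal D^{(r)}$ does too.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

The equality is the mirror image of Theorem~\ref{positive}. For the inequality, we may assume that $m-1=2^ji$ with $i$ odd. By Theorem~\ref{effective}, it is enough to treat large $n$.

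Let $\omega\in B_{2m}$ be the negative word
$$\omega=\Big(\prod_{a=0}^{m-1}\bs_{m+a}\bs_{m+a-1}\cdots\bs_{a+1}\Big)^{2g+1},$$
which is the blackboard $m$-parallel of $\bs_1^{2g+1}$. Then $K_{m,n}$ is the closure of $\gamma\omega$, where $\gamma=\delta^{n+(2g+1)m}$ lies on the first $m$ strands. Define $d$ by
$$s^{\F_2}(K_{m,n})=-2mg+(m-1)(n+1)-2d .$$
By \eqref{closure}, there is a non-torsion class $\xi\in\cB(\gamma\omega)$ of bidegree $(0,-2d)$. We must show that $d\geq j-6g-2$.

For a negative word $\beta$, let $\iota_\beta\in\cB(\beta)$ be the class of the inclusion of the oriented resolution. It is the only nonzero class of bidegree $(0,0)$. The part of $\cB(\omega)$ with $t=0$ is $\End(\one)/(x_a+x_{a+1}:1\leq a<2m)$, generated by $\iota_\omega$.

Let $\pi\colon[\gamma]\to\one$ be the projection. It preserves Lee classes, so $\pi\xi\neq0$. Hence $\pi\xi=\phi\,\iota_\omega$ for some $\phi\in\End(\one)$ of degree $Q^d$ that is nonzero in this quotient. Consequently there is $x_*\in\{0,H\}$ with $\phi(x_*,\dots,x_*)=H^d$.

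\smallskip
\emph{Step 1: a product that vanishes.} By Lemma~\ref{iso} on $m$ strands, there is $\theta\in\cB_y(\Phi_m)$ with $\lambda(\theta)=u_{m-1}$. It has $t=-2(m-1)$. Fix $k$ with $2k(m-1)>(2g+1)m^2$, and take $n$ so large that $\Phi_m^k\gamma$ is a positive braid.

Then $\cB(\Phi_m^k\gamma\omega)$ vanishes for $t<-(2g+1)m^2$, and so $\bar\theta^k\xi=0$. Applying $\pi$ gives
$$\phi\,\bar\theta^k\iota_\omega=0\quad\text{in }\cB(\Phi_m^k\omega).$$

\emph{Step 2: removing two strands.} Put $M=2m-2$. The word $\omega$ contains $6g+3$ letters equal to $\bs_M$ or $\bs_{M+1}$. Let $\omega_0\in B_M$ be the word obtained by deleting them.

There is a chain map $[\bs_a]\to\one$ that is $x_a+x_{a+1}+H$ on $\one$ and zero on $E_a$. Apply it at each deleted letter. The last two strands are now split off, so substituting $x_{M+1}=x_{M+2}=x_*$ is also a chain map. We obtain
$$\phi'\,\bar\theta^k\iota_{\omega_0}=0\quad\text{in }\cB(\Phi_m^k\omega_0),\qquad\phi'(x_*,\dots,x_*)=H^{d+6g+3},$$
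where now everything lives on $M$ strands.

\smallskip
\emph{Step 3: passing to full twists.} Choose a negative word $\omega_1$ with $\omega_0\omega_1=\Phi_M^{k'}$ in $B_M$ for some $k'\geq1$, and multiply by $\iota_{\omega_1}$. The class $\bar\iota^{\,k'}$ is nonzero by Proposition~\ref{inject}, so it equals $\iota_{\omega_0}\iota_{\omega_1}$.

By construction, the map $\iota$ for $M$ strands is the map $\iota$ for the first $m$ strands followed by a chain map $\kappa\colon[\Phi_m]_y\to[\Phi_M]_y$. In particular $\lambda(\kappa\theta)=u_{m-1}$. Applying $\kappa$ to each of the $k$ factors shows that
$$\alpha=\phi'\,(\kappa\theta)^k\iota^{k'}\in\cB_y(\Phi_M^{k+k'})$$
has $\bar\alpha=0$. By Proposition~\ref{inject}, $\phi'u_{m-1}^k\in(y)R$. Modulo $(y)$ every $x_a$ equals $u_0$. Therefore
\begin{equation}\label{member}
\phi'(u_0,\dots,u_0)\,u_{m-1}^k\in(\bar\rho_0,\dots,\bar\rho_{M-1})\subset\F[H,u].
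\end{equation}

\emph{Step 4: counting binary digits.} Define an $\F[H]$-algebra map $\F[H,u]\to\F[H,z]$ by
$$u_0\mapsto x_*,\qquad u_{2^ai}\mapsto Hz^{2^a}\quad(0\leq a\leq j),$$
sending every other $u_l$ to zero. Since $2^{j+1}i=M$, there is no relation $\bar\rho_{2^{j+1}i}$. So by \eqref{rho}, every $\bar\rho_l$ maps to zero except $\bar\rho_i$, which maps to $H^2z$.

It follows from \eqref{member} that $H^{d+6g+k+1}z^{2^jk-1}$ lies in the ring generated by $H$ and the $Hz^{2^a}$ with $a\leq j$. Thus $2^jk-1$ is a sum of at most $d+6g+k+1$ numbers from $\{1,2,\dots,2^j\}$. The shortest such sum has $k-1+j$ terms. Hence $d\geq j-6g-2$. \qed

\section{Further analysis}\label{sec:further}

Theorem 9 of \cite{vc} extends Theorem~\ref{vancott} to the satellites $K_\beta$ whose pattern is the closure of a braid $\beta\in B_m$, as full twists are added to $\beta$. The argument of Section~\ref{sec:eff} applies to every positive word $\gamma$ whose closure is a knot, so it makes that result effective as well.

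\begin{theorem}
Let $\beta=\delta^{N_+}\gamma\in B_m$, where $\gamma$ is a positive braid whose closure is a knot, and let $w(\beta)$ be the writhe of $\beta$. Then $s^{\F}(K_\beta)-w(\beta)$ depends only on $K$, $m$, and $\F$.
\end{theorem}

Two questions remain open. The first is whether $(*)$ holds for $s^{\Q}$, or in odd characteristic, when $m\geq3$. Both the splitting of $W$ and the count of binary digits depend on the absence of cross terms in \eqref{rho}, so our method does not address this. The second is the true size of the threshold. Theorem~\ref{effective} places the last drop of $h$ below roughly $\frac12c_-(K)m^2$, while Theorem~\ref{main} only gives examples in which a drop occurs beyond $n=c_-(K)-2$.

\end{document}
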